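\documentclass{article}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\per}{per}
\newcommand\sm{\setminus}
\newcommand\eps{\varepsilon}
\newcommand\EE{\mathbb{E}}

\title{Counting Hamilton cycles in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential growth rate of the number of Hamilton cycles in regular graphs with a large constant spectral ratio. If $d/\lambda\ge C$ and $d\to\infty$, an $(n,d,\lambda)$-graph has $n!(d/n)^n(1+o(1))^n$ Hamilton cycles. If instead $d$ is fixed and there are few short cycles, it has $\big((d-1)(1-2/d)^{(d-2)/2}+o(1)\big)^n$, as a random regular graph does. We also find the formula for pseudorandom graphs whose degrees differ by a constant factor. These results strengthen theorems of Krivelevich and of Byrne and Tait, and answer questions of the latter. They rest on a stability version of the Hamiltonicity of expanders: every partition of a good enough expander into $t$ paths and cycles is within $O(t^{1-\eps}n^{\eps})$ edges of a Hamilton cycle.
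\end{abstract}

\section{Introduction}

Let $h(G)$ be the number of Hamilton cycles in a graph $G$. A random graph with $n$ vertices and average degree $d$ has about $n!(d/n)^n$ Hamilton cycles in expectation, and one would like to know which deterministic conditions force a similar count. The question has applications in extremal combinatorics. Harcos and Solt\'esz \cite{HS} and Byrne and Tait \cite{BT} bounded the size of families of even-cycle creating Hamilton paths by counting Hamilton cycles in explicit graphs of high girth.

For graphs of minimum degree at least $n/2$, Cuckler and Kahn \cite{CK} determined $h(G)$ up to a factor $(1+o(1))^n$. The basic result for sparse graphs is the following. An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices in which every adjacency eigenvalue except the largest has absolute value at most $\lambda$.

\begin{theorem}[Krivelevich \cite{K}]\label{kriv}
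If $G$ is an $(n,d,\lambda)$-graph with $d/\lambda\ge(\log n)^{1+\eps}$ for a fixed $\eps>0$, and $\log n=o(\log d\cdot\log(d/\lambda))$, then $h(G)=n!(d/n)^n(1+o(1))^n$.
\end{theorem}

The second hypothesis forces $d$ to exceed $e^{\sqrt{\log n}}$. Byrne and Tait \cite{BT} extended Theorem \ref{kriv} to bipartite graphs and, when $d/\lambda$ grows faster than $\log^2n$, to graphs whose degrees differ by $O(\lambda)$. They asked how far the hypotheses can be weakened, what the formula should be when the degrees differ by a constant factor, and whether the Laplacian condition of Butler and Chung \cite{BC} has a counting version.

Much more is known about the existence of one Hamilton cycle. A graph on $n\ge3$ vertices is a \emph{$C$-expander} if every set $X$ of fewer than $n/2C$ vertices has at least $C|X|$ neighbors outside $X$, and any two disjoint sets of at least $n/2C$ vertices are joined by an edge. After progress in \cite{KS,GMS}, a conjecture of Krivelevich and Sudakov was settled as follows. See \cite{BJ,CCIW,Mu} for later work on Hamiltonicity.

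\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}]\label{dmmps}
If $C$ is large enough, then every $C$-expander is Hamiltonian.
\end{theorem}

We count Hamilton cycles under the same hypothesis. An $(n,d,\lambda)$-graph is a $C$-expander once $d/\lambda$ exceeds a constant depending on $C$ (see Lemma \ref{spectral}), so the next two theorems apply to such graphs.

\begin{theorem}\label{regular}
For every $\eps>0$ there is $C$ such that every $d$-regular $C$-expander $G$ on $n$ vertices satisfies
$$h(G)=\left(\frac de\right)^n\exp\left(O_\eps\left(\frac{n}{d^{1-\eps}}\right)\right).$$
\end{theorem}

\begin{theorem}\label{constant}
There is $C$ with the following property. Fix $d$, and let $G$ run through a sequence of $d$-regular $C$-expanders on $n\to\infty$ vertices with $o(n)$ cycles of each fixed length. Then
$$h(G)^{1/n}\longrightarrow\beta_d:=(d-1)\left(1-\frac2d\right)^{(d-2)/2}.$$
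\end{theorem}

\begin{theorem}\label{irregular}
For every $K\ge1$ there is $C$ with the following property. Let $G$ have $n$ vertices and average degree $d>0$, and suppose that its maximum degree is at most $K$ times its minimum degree. If every adjacency eigenvalue except the largest has absolute value at most $\lambda\le d/C$, then
$$h(G)=\exp\left(O_K\left(\frac{\lambda n}{d}+\frac n{\sqrt d}\right)\right)\prod_{v\in V(G)}\frac{d(v)^2}{ed}.$$
\end{theorem}

By Theorem \ref{regular}, the conclusion of Theorem \ref{kriv} needs only $d/\lambda\ge C$ and $d\to\infty$, at any rate. Theorem \ref{constant} shows that $d\to\infty$ cannot be omitted, since $\beta_d$ is algebraic and $d/e$ is not. The number $\beta_d$ is the growth rate for random $d$-regular graphs \cite{RW,J}. Thus, for a large fixed degree, the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} have as many Hamilton cycles as random regular graphs, up to a factor $e^{o(n)}$.

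When $\lambda=o(d)$, Theorem \ref{irregular} gives $h(G)=(1+o(1))^n\,n!(d/n)^n\prod_v(d(v)/d)^2$. The product is exponentially small if a positive proportion of the degrees differ from $d$ by a constant factor, so the usual formula fails for those graphs. The theorem also covers the Laplacian setting. If all Laplacian eigenvalues except the smallest are within $\mu$ of $d$, then all degrees are within $\mu+1$ of $d$, and the adjacency matrix is within $2\mu+1$ of a rank-one matrix in operator norm. One can therefore take $\lambda=2\mu+1$.

As in \cite{K,BT}, we count partitions into few paths and cycles, and turn each into a Hamilton cycle by changing few edges. The second step is where the earlier hypotheses were needed. The following theorem removes them and is our main result.

\begin{theorem}\label{close}
For every $\eps>0$ there is $C$ with the following property. Let $G$ be a $C$-expander on $n$ vertices, and let $F$ be a spanning subgraph of $G$ with maximum degree at most $2$ and with $t$ components. Then $G$ has a Hamilton cycle $H$ with
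$$|E(F)\,\triangle\,E(H)|\le C\,t^{1-\eps}n^{\eps}.$$
\end{theorem}

At least $t-1$ changes are always needed. The important feature is that, with $C$ fixed, $o(n)$ components cost only $o(n)$ changes.

We do not use Theorem \ref{dmmps}, but our strategy comes from its proof in \cite{DMMPS}: rotate the ends of a linear forest inside expanding subsets, keep the path lengths balanced, and finish with a linking structure. What we add is control over the number of changed edges. For this we eliminate ends in batches, balance by means of a potential function, and attach the linking structure to pieces of $F$ itself. A chain of switches takes the place of the sorting networks of \cite{DMMPS,HMMP}.

We write $V$ for the vertex set of $G$, and $\delta$, $d$, $\Delta$ for its minimum, average and maximum degrees. The set of vertices with a neighbor in $X$ is $\Gamma(X)$; it may meet $X$. A \emph{linear forest} $F$ is a subgraph whose components are paths, where single vertices are allowed. Its \emph{ends} are its vertices of degree at most $1$. The \emph{deficiency} of $U\subseteq V(F)$ is $\tau_F(U)=\sum_{u\in U}(2-d_F(u))$, so $\tau_F(V(F))$ is twice the number of paths. When $F$ is understood, $X^+$ is the set $X$ together with its $F$-neighbors. Logarithms are natural.

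Section \ref{tools} contains lemmas on expansion, rotations, connecting paths and permanents. Theorem \ref{close} is proved in Section \ref{hamilton} and the three counting theorems in Section \ref{counting}. Section \ref{conclusion} lists some open problems.

\section{Tools}\label{tools}

The following conventions hold in Sections \ref{sub-exp}--\ref{sub-con} and in Section \ref{hamilton}. We fix $0<\eps\le1/2$, which is no loss, and put $\gamma=\eps/6$. The integer $D$ is large in terms of $\gamma$, the constant $C$ is large in terms of $D$, and $G$ is a $C$-expander. Implied constants are absolute. If $n\le2C$, then $G$ is complete and Theorem \ref{close} is trivial. So we assume $n>2C$; in particular $n$ is large in terms of $D$.

\subsection{Expanding sets}\label{sub-exp}

Put $m=\lceil n/2C\rceil\le n/C$. Any two disjoint sets of size $m$ are joined by an edge, and hence
\begin{equation}\label{expand}
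|\Gamma(X)|\ge n-2m\ \text{ if }|X|\ge m,\qquad |\Gamma(X)|\ge C|X|/2\ \text{ if }|X|\le m.
\end{equation}
We say that $U$ \emph{expands into} $I$ if $|\Gamma(X)\cap I|\ge D|X|$ for all $X\subseteq U$ with $|X|\le m$. A \emph{frame} for a linear forest $F$ is a pair $(U,I)$ such that $I^+\subseteq U\subseteq V(F)$ and $U$ expands into $I$. A \emph{$U$-modification} of $F$ is a linear forest obtained by adding and deleting edges inside $U$. A frame $(U,I)$ remains a frame after any $U$-modification.

\begin{lemma}\label{clean}
Let $F$ be a linear forest and let $A\subseteq V(F)$ with $|A|\ge n/1000$. There is a set $B$ with $|B|<m$ such that $|\Gamma(X)\cap(A\sm B^+)|\ge2D|X|$ for all $X\subseteq V\sm B$ with $|X|\le m$. In particular, $(A^+\sm B,\,A\sm B^+)$ is a frame.
\end{lemma}
\begin{proof}
Let $B$ be a largest set with $|B|\le2m$ and $|\Gamma(B)\cap(A\sm B^+)|\le2D|B|$. If $|B|\ge m$, then \eqref{expand} shows that the left side is at least $|A|-8m>4Dm$. So $|B|<m$. If a set $X$ violated the conclusion, then $B\cup X$ would contradict the choice of $B$.
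\end{proof}

\begin{lemma}\label{reservoir}
There is a set $R$ with $|R|\le n/500$ such that $V$ expands into $R$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{clean} to the edgeless forest on $V$ and any set $A$ of size $\lceil n/1000\rceil$. By \eqref{expand} and Hall's theorem, we can choose $2D$ neighbors for each vertex of $B$ so that all chosen vertices are distinct. Let $R$ consist of $A$ and these vertices. At least half of any set $X$ lies in $B$ or at least half lies outside $B$. If $|X|\le m$, that part has at least $D|X|$ neighbors in $R$.
\end{proof}

\subsection{Rotations}

Let $x$ be an end of a linear forest $F$, and let $xz\in E(G)\sm E(F)$ with $d_F(z)=2$. A \emph{rotation} with \emph{pivot} $z$ adds $xz$ and deletes an edge $zz'$ of $F$. If $z$ is on the same path as $x$, then $z'$ must be the neighbor of $z$ closer to $x$. Otherwise either neighbor is allowed, and a \emph{rule} is any way of making this choice. The result is a linear forest, and we call $z'$ its \emph{moving end}.

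A \emph{chain} from $x$ to $v$ is a possibly empty sequence of rotations which starts at $x$, continues each time from the moving end, and finishes with moving end $v$. Its only effect on degrees is to transfer one unit of deficiency from $x$ to $v$. The next lemma is P\'osa's argument \cite{P} with many starting points.

\begin{lemma}\label{rotate}
Let $F$ be a linear forest, let $I\subseteq U\subseteq V(F)$, and suppose that $U$ expands into $I$. Let $S_0\subseteq U$ be a nonempty set of ends. Suppose that all but at most $10|S_0|$ vertices of $I$ have two $F$-neighbors, both in $U$. Then for any rule the following hold.
\begin{itemize}
\item[(a)] There is a set $S\subseteq U$ of size $m$ such that each $v\in S$ is reached from $S_0$ by a chain which obeys the rule, changes only edges inside $U$, and has length at most $\lceil\log_{D/4}(n/|S_0|)\rceil$.
\item[(b)] For all but at most $5m$ vertices $z$ with $d_F(z)=2$, one of these chains leaves the edges at $z$ untouched and can be continued by a rotation with pivot $z$.
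\end{itemize}
\end{lemma}
\begin{proof}
If $|S_0|\ge m$, take $S\subseteq S_0$ with empty chains. Otherwise we build sets $S_0\subseteq S_1\subseteq\cdots\subseteq U$. Each $v\in S_i$ will have a chain of length at most $i$ which changes only edges inside $S_i^+\cap U$, where $+$ refers to the original forest.

Suppose $|S_i|<m$. At least $(D-13)|S_i|$ vertices $z\in(\Gamma(S_i)\cap I)\sm S_i^+$ have two $F$-neighbors in $U$. For each of them, take the chain of a neighbor of $z$ in $S_i$. It has not touched $z$, so we can continue it with pivot $z$. The new moving end is an $F$-neighbor of $z$. It therefore lies in $U\sm S_i$ and arises from at most two choices of $z$. Adding some of these new ends gives a set $S_{i+1}$ of size $\min\{m,\lceil D|S_i|/4\rceil\}$, which proves (a). Part (b) holds for every $z\in\Gamma(S)\sm S^+$ of degree $2$, and by \eqref{expand} this set misses at most $5m$ vertices.
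\end{proof}

\subsection{Connecting paths}\label{sub-con}

We use the embedding method of Friedman and Pippenger \cite{FP}, in the form which allows vertices to be released \cite{FFP,DKN}. We include the short proof of the case we need.

\begin{lemma}\label{connect}
Let $A,B$ be disjoint sets such that $|A|\ge n/5$ and $V\sm B$ expands into $A$. There is an integer $g$ with $3\le g=O(\log n)$ such that up to $\sqrt n$ requests of the following kind can be served one after another.

A request is a pair of distinct vertices, each of which lies outside $A\cup B$ or is an inner vertex of an earlier path. It is served by a path of length $g$ between them whose inner vertices are previously unused vertices of $A$. A vertex outside $A$ may occur in two requests, and a vertex of $A$ in one.
\end{lemma}
\begin{proof}
We maintain a set $T\subseteq A$ of at most $n/10$ occupied vertices. Each has a \emph{parent}, which is a neighbor in $V\sm B$, and each vertex $x$ has $c(x)\le2$ children. For $X\subseteq V\sm B$ put
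$$\psi(X)=|\Gamma(X)\cap(A\sm T)|-\sum_{x\in X}(2-c(x)).$$
This function is submodular, and by \eqref{expand} it is positive when $m\le|X|\le2m$. We keep $\psi(X)\ge0$ for all $|X|\le2m$. This holds when $T=\emptyset$, and releasing an occupied vertex never decreases $\psi$.

We claim that a vertex $x\notin B$ with $c(x)<2$ can be given a new child. Call $X$ \emph{tight} if $|X|\le2m$ and $\psi(X)=0$. Tight sets have size less than $m$, so by submodularity their unions are tight. Let $X_0$ be the union of the tight sets that avoid $x$. Since $\psi(X_0\cup\{x\})\ge0$, the vertex $x$ has a neighbor $w\in A\sm(T\cup\Gamma(X_0))$. Make $w$ a child of $x$. Then $\psi(X)$ drops, by one, only if $x\notin X$ and $w\in\Gamma(X)$, and no such set was tight. This proves the claim.

Choose $j$ with $m\le2^{j-1}<2m$ and put $g=2j+1$. To serve a request, give each of its two vertices one child, and grow below that child a complete binary tree with $2^{j-1}$ leaves. Some edge joins the two sets of leaves, and it completes a path of length $g$. Release the other tree vertices. Each inner vertex of the path now has at most one child, and each endpoint has gained one, so the later requests can be served too. At all times $|T|\le g\sqrt n+8m\le n/10$.
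\end{proof}

\subsection{Permanents}

For an $n\times n$ matrix $X=(x_{uv})$ and a permutation $\pi$, write $X(\pi)=\prod_vx_{v\pi(v)}$, so that $\per X=\sum_\pi X(\pi)$. We quote two classical results, both also used in \cite{BT}.

\begin{lemma}[Egorychev \cite{E}, Falikman \cite{F}]\label{vdw}
A doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$.
\end{lemma}

\begin{lemma}[Mirsky \cite{Mi}]\label{mirsky}
Let $(w_{uv})$ be a nonnegative $n\times n$ matrix with $\sum_{u\in I,v\in J}w_{uv}\ge|I|+|J|-n$ for all index sets $I,J$. Then there is a doubly stochastic matrix $(x_{uv})$ with $x_{uv}\le w_{uv}$ for all $u,v$.
\end{lemma}

The next lemma uses Radhakrishnan's entropy method \cite{R}; see also \cite{CK}. Its second part is a weighted form of a theorem on regular graphs from \cite{CDGHMM}, and is proved by the same idea.

\begin{lemma}\label{fewcycles}
Let $X$ be a nonnegative $n\times n$ matrix with row sums $1$ and entries at most $1/b$, where $b\ge2$. Then $\per X\le\exp(-n+O(n\log b/b))$. If $X$ is doubly stochastic, then a permutation $\pi$ chosen with probability $X(\pi)/\per X$ has $O(n\log b/b)$ cycles in expectation.
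\end{lemma}
\begin{proof}
We may assume $\per X>0$, and we choose $\pi$ as stated. Give the indices independent uniform labels $s_v\in[0,1]$, and reveal the values $\pi(v)$ in decreasing order of label. Let $A_v$ be the set of values still unused when $v$ is reached, and put $Z_v=\sum_{w\in A_v}x_{vw}$. Let $p_v$ be the law of $\pi(v)$ given the labels and the earlier values, and let $q_v(w)=x_{vw}/Z_v$ for $w\in A_v$. Write $\kappa_v=\sum_wp_v(w)\log(p_v(w)/q_v(w))\ge0$. Since $\prod_vp_v(\pi(v))=X(\pi)/\per X$, we have
\begin{equation}\label{entropy}
\sum_v\EE\kappa_v=\sum_v\EE\log Z_v-\log\per X.
\end{equation}
Given $\pi$ and $s_v=s$, each $w\ne\pi(v)$ lies in $A_v$ independently with probability $s$. So $Z_v$ has mean in $[s,s+1/b]$ and variance at most $s/b$. By Jensen's inequality,
$$\EE\log Z_v\le\int_0^1\log(s+1/b)\,ds=-1+O(\log b/b).$$
With \eqref{entropy} this gives the bound on $\per X$. If $X$ is doubly stochastic, then Lemma \ref{vdw} also gives $\sum_v\EE\kappa_v=O(n\log b/b)$.

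When $v$ is reached, exactly one value $w_v\in A_v$ would close a cycle. The variational inequality for relative entropy gives
$$p_v(w_v)\le\kappa_v+\log\big(1+(e-1)q_v(w_v)\big)\le\kappa_v+2q_v(w_v).$$
Given $s_v=s$, Chebyshev's inequality shows that $Z_v<s/2$ has probability at most $4/(sb)$, and otherwise $q_v(w_v)\le2/(sb)$. Hence $\EE q_v(w_v)\le\int_0^1\min\{1,6/(sb)\}\,ds=O(\log b/b)$. The expected number of cycles is $\sum_v\EE p_v(w_v)$, so the lemma follows.
\end{proof}

\section{Hamilton cycles}\label{hamilton}

The proof of Theorem \ref{close} has four parts.
\begin{itemize}
\item If many vertices lie on short paths, we can remove ends at a logarithmic cost per end.
\item Otherwise, a short chain makes the path lengths more even. Alternating these two operations leaves $O(n^{3\gamma})$ paths.
\item We cut half of the forest into about $n^{4\gamma}$ pieces and attach them to a chain of switches, which can merge any cycles passing through it.
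\item These pieces are short, and there are far more of them than of the other paths. The first operation therefore removes all remaining ends.
\end{itemize}

\subsection{Joining paths}

\begin{lemma}\label{join}
Let $(U,I)$ be a frame for $F$, put $\tau=\tau_F(U)$, let $r$ be a positive integer, and let $M\ge1$. Suppose that
$$8r-6\le\tau\le n/D,\qquad rM\log(n/r)\le n/D,$$
and that at least $n/10$ vertices of $I$ lie on paths with at most $M$ vertices. Then some $U$-modification changes $O(r\log(n/r))$ edges and lowers the deficiency of $U$ by $2\lceil r/2\rceil$.
\end{lemma}
\begin{proof}
Call a path of $F$ \emph{short} if it has at most $M$ vertices. At least $n/11$ vertices of $I$ are inner vertices of short paths. Choose short paths which together contain between $n/30$ and $n/30+M$ of these vertices, and let $A_0$ be the set of those they contain. Lemma \ref{clean} gives a frame $(U_0,I_0)$ with $I_0\subseteq A_0$, $U_0\subseteq A_0^+\subseteq U$ and $|I_0|\ge n/40$. As the forest changes, call a vertex of $I_0$ \emph{spoiled} once it has a forest neighbor outside $U_0$.

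\smallskip
\emph{Step 1: moving ends into $U_0$.} While $U_0$ has deficiency less than $4r-2$, do the following. The deficiency of $U\sm U_0$ is at least $\tau-(4r-3)\ge\tau/2$, so the set $S_0$ of ends in $U\sm U_0$ has size at least $\tau/4$. Since $I$ contains at most $\tau$ ends, Lemma \ref{rotate} applies to $(U,I)$. By part (b), some chain has as its last pivot an unspoiled vertex of $I_0$, and so it finishes in $U_0$. Perform this chain only until the moving end first enters $U_0$.

This transfers one unit of deficiency into $U_0$. It spoils at most one vertex: a vertex can be spoiled only as a pivot, and an unspoiled pivot in $I_0$ stops the chain. In total, Step 1 spoils at most $4r$ vertices and changes $O(r\log(n/r))$ edges.

\smallskip
\emph{Step 2: placing tokens.} Let $W$ be the vertex set of the short paths which avoid $A_0$ and were not touched in Step 1. These are still components of the forest, and $W\cap U_0=\emptyset$. The touched short paths have $O(rM\log(n/r))=O(n/D)$ vertices, so $W$ contains at least $n/30$ vertices of $I$ of degree $2$. Lemma \ref{clean} gives a frame $(U_1,I_1)$ with $U_1\subseteq W\cap U$, where $I_1$ consists of at least $n/40$ vertices of degree $2$.

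The set $I_1$ meets at least $n/(40M)\ge r$ paths. On each of $r$ such paths, delete an edge at a vertex of $I_1$ and put a \emph{token} on both of its endpoints. Write $F'$ for the current forest. We shall maintain the following property.
\begin{itemize}
\item[$(*)$] The $2r$ tokens lie in $U_1$, on ends of distinct components of $F'[W]$. Each token is either \emph{free} or \emph{used}. Exactly one edge of $F'$ leaves $W$ at each used token, and no other edge of $F'$ leaves $W$.
\end{itemize}

\emph{Step 3: joining.} We perform $\lceil3r/2\rceil$ rounds. Each uses one token and one unit of the deficiency of $U_0$. Before each round there are at least $r/2$ free tokens. Also, $U_0$ has deficiency at least $2r-1$, and so it contains at least $r$ ends.

First apply Lemma \ref{rotate} to $F'[W]$ and $(U_1,I_1)$, starting from the free tokens. The token travels with the moving end. The hypothesis holds because the only exceptional vertices of $I_1$ are those carrying tokens. We use the following rule: if the pivot is on another component which has a token, delete the edge on the side of the pivot away from that token. The piece cut off then holds only the moving token, and the merged path holds at most one token. So the tokens stay in distinct components. We obtain a set $X\subseteq U_1$ of $m$ possible positions for a free token.

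Next apply Lemma \ref{rotate} to $F'$ and $(U_0,I_0)$, with any rule, starting from all ends in $U_0$. The exceptional vertices of $I_0$ are among these ends and the at most $6r$ spoiled vertices, since each round spoils at most one more. We obtain a set $Y\subseteq U_0$ of size $m$.

Take an edge $xy$ with $x\in X$ and $y\in Y$. The chains to $x$ and to $y$ change edges inside the disjoint sets $U_1$ and $U_0$. Perform both, add $xy$, and declare the token at $x$ used. All degrees are at most $2$, and $(*)$ holds. There is no cycle inside $W$ and none outside $W$. A cycle meeting both parts would use two edges leaving the same component inside $W$, which $(*)$ forbids. So we again have a linear forest.

Step 2 raised the deficiency of $U$ by $2r$ and Step 3 lowered it by $2\lceil3r/2\rceil$. Every chain had length $O(\log(n/r))$, and the lemma follows.
\end{proof}

\subsection{Balancing path lengths}

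For $M\ge1$, put $f(a)=\sqrt{\min\{a,M\}}$ and $\Phi(F)=\sum_Pf(|V(P)|)$, where $P$ runs over the paths of $F$. Deleting an edge does not decrease $\Phi$, and adding an edge decreases it by at most $\sqrt M$.

\begin{lemma}\label{balance}
Let $(U,I)$ be a frame for $F$, let $L\ge C$, and put $M=L^{1+\gamma}$. Suppose that $\tau:=\tau_F(U)\ge4n/L$, and that at least $n/10$ vertices of $I$ lie on paths with more than $M$ vertices. Then some $U$-modification changes $O(\log L)$ edges, preserves the deficiency of $U$, and increases $\Phi$ by at least $\sqrt L$.
\end{lemma}
\begin{proof}
Paths with more than $L$ vertices have total deficiency at most $2n/L\le\tau/2$. So the set $S_0$ of ends in $U$ on the other paths has size at least $\tau/4\ge n/L$. Apply Lemma \ref{rotate} with the following rule: if the pivot is on another path, cut off the shorter of its two sides.

At most $n/25$ vertices on paths with more than $M$ vertices have a side with fewer than $M/100$ vertices. Hence there is a chain whose last pivot $z\in I$ has at least $M/100$ vertices on each side in $F$. Its length $\ell$ is at most $\log_{D/4}L+2$. Let $a_j$ be the number of vertices on the path of the moving end after $j$ rotations, so that $a_0\le L$.

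Consider the first rotation which cuts off a piece containing a whole side of $z$. There is one, because the last pivot is $z$. Each earlier rotation $j$ shortens a side of $z$ by at most $a_j$. Therefore $a_1+\dots+a_\ell\ge M/100$. On the other hand, since $D$ and $L$ are large,
$$\sum_{j\le\ell}25^jL\le1250\,L^{1+\gamma/2}<M/100.$$
So there is a first index $i\ge1$ with $a_i>25^iL$. Stop the chain there.

If rotation $j$ has its pivot on another path, it replaces paths of orders $a_{j-1}$ and $a_j+b$ by paths of orders $a_j$ and $a_{j-1}+b$, for some $b\ge a_j$. By concavity, $f(a_j+b)-f(b)\le f(2a_j)-f(a_j)\le f(a_j)/2$. So $\Phi$ changes by at least $f(a_j)/2-f(a_{j-1})$. The same bound holds if the pivot is on the moving path, since then $a_j=a_{j-1}$ and $\Phi$ is unchanged. As $25^iL\le M$, the total change is at least
$$\frac12f(a_i)-\sum_{j<i}f(a_j)\ge\Big(\frac{5^i}2-\sum_{j<i}5^j\Big)\sqrt L\ge\sqrt L.$$
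\end{proof}

\begin{lemma}\label{few}
Let $(U,I)$ be a frame for $F$ with $|I|\ge n/5$, and put $\tau=\tau_F(U)$. Suppose that $\theta\ge n^{3\gamma}$ and $\tau_F(V(F)\sm U)\le\theta$. Then some $U$-modification changes $O(\tau^{1-\gamma}n^\gamma)$ edges and leaves $U$ with deficiency at most $\theta$.
\end{lemma}
\begin{proof}
While the deficiency of $U$ exceeds $4m$, there are $2m$ ends in $U$ on distinct paths. Two of them are adjacent, and we add that edge. This makes at most $\tau$ changes.

We then work in phases. A phase starts with deficiency $s$, where $\theta<s\le4m$, and stops when the deficiency is at most $s/2$. Put
$$L=8n/s,\qquad M=L^{1+\gamma},\qquad r=\lfloor s/L^{2\gamma}\rfloor.$$
Then $C\le L\le n$, so $1\le r\le s/16$ and $n/r\le L^2$. Also $rM\log(n/r)\le16nL^{-\gamma}\log L\le n/D$. Since $|I|\ge n/5$, one of Lemmas \ref{join} and \ref{balance} applies at every moment of the phase, and we apply it.

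Lemma \ref{join} is used at most $s/r$ times. These uses change $O(s\log L)$ edges in all, and so they decrease $\Phi$ by $O(s\sqrt M\log L)$. The forest has at most $(s+\theta)/2\le s$ paths, so $0\le\Phi\le\sqrt{ns}\le s\sqrt L$. Hence Lemma \ref{balance} is used $O(sL^{\gamma/2}\log L)$ times. The phase therefore terminates, after $O(sL^{\gamma/2}\log^2L)=O(s^{1-\gamma}n^\gamma)$ changes. These bounds decrease geometrically from phase to phase.
\end{proof}

\subsection{Closing the cycle}

\begin{proof}[Proof of Theorem \ref{close}]
Delete an edge from each cycle of $F$ and apply Lemma \ref{few} to the frame $(V,V)$. After $O(t^{1-\gamma}n^\gamma)$ changes the total deficiency is at most $n^{3\gamma}$. By deleting at most two more edges, we obtain a spanning linear forest $F_0$ and a partition $V=Y\cup Z_1\cup Z_2$ into unions of its paths, with $|Z_1|=|Z_2|=\lfloor n/4\rfloor$. The total deficiency of $F_0$ is at most $\theta:=2n^{3\gamma}$. The symbol $+$ below refers to $F_0$.

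Let $R$ be given by Lemma \ref{reservoir}. Apply Lemma \ref{clean} to $Z_1$, obtaining $B_1$, and put $I_1=Z_1\sm B_1^+$. Apply it to $Z_2\sm(R\cup B_1^+)$, obtaining $B_2$, and put $I_2=Z_2\sm(R\cup B_1^+\cup B_2^+)$. For $i=1,2$, we have $|I_i|\ge n/5$, and $V\sm B_i$ expands into $I_i$.

\smallskip
\emph{Step 1: the cores.} Call an edge of $F_0[Y]$ \emph{good} if it avoids $B_2\cup R^+$. At most $n/50$ of these edges are not good. Divide each path of $F_0[Y]$ into blocks of $q=\lceil n^{1-4\gamma}\rceil$ consecutive vertices, leaving fewer than $q$ vertices over at one end. Delete one good edge from every block that has one. A \emph{core} is a subpath between two consecutive deleted edges. There are $k\le n^{4\gamma}$ cores, each with at least two vertices. Let $a_i$ and $b_i$ be the ends of the $i$th core, with indices modulo $k$.

At most $n/(25q)$ blocks have no good edge. If a block and both adjacent blocks have good edges, then that block is covered by cores with at most $2q$ vertices. So these \emph{short} cores cover at least $n/2-3n/25-3q\theta\ge n/3$ vertices. In particular $k\ge2$.

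\smallskip
\emph{Step 2: the switches.} We use a gadget modeled on the parity switcher of \cite{CNP}. Apply Lemma \ref{connect} with $A=I_2$ and $B=B_2$. For each $i$, request two paths
$$b_i\,u^i_1\cdots u^i_{g-1}\,a_{i+1}\qquad\text{and}\qquad b_i\,v^i_1\cdots v^i_{g-1}\,a_{i+1},$$
and then a path from $u^i_j$ to $v^i_j$ for each $2\le j\le g-1$. Together these form the $i$th \emph{switch}. Finally, request a \emph{link} from $u^i_1$ to $v^{i-1}_1$ for each $i$. There are $k(g+1)\le\sqrt n$ requests. The set $T\subseteq I_2$ of all inner vertices has size $O(n^{4\gamma}\log^2n)$.

Drop the superscripts and write $\sim$ for the path between $u_j$ and $v_j$. The vertices of the $i$th switch can be partitioned into two paths in either of the following ways:
\begin{align*}
\text{state 1:}\qquad& b_iu_1\quad\text{and}\quad v_1v_2\sim u_2u_3\sim v_3\cdots a_{i+1},\\
\text{state 2:}\qquad& b_iv_1\quad\text{and}\quad u_1u_2\sim v_2v_3\sim u_3\cdots a_{i+1}.
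\end{align*}
If the two paths of state 1 lie on disjoint cycles, then changing to state 2 merges these cycles into one.

With all switches in state 1, the switches and links form disjoint paths $P_1,\dots,P_k$ with vertex set $T\cup\{a_1,b_1,\dots,a_k,b_k\}$. The path $P_i$ runs from $b_i$ to $a_i$. One path of the $i$th switch lies in $P_i$ and the other lies in $P_{i+1}$.

\smallskip
\emph{Step 3: repairing the forest.} For the forest $F_0[Z_1\cup Z_2]-T$, the set $U=(Z_1\cup Z_2)\sm(T\cup B_1)$ and the set $I_1$ form a frame. Since $T$ avoids $B_1^+$, the vertices outside $U$ have lost no edges, and their deficiency is at most $\theta$. The deficiency of $U$ is at most $\theta+2|T|\le n^{5\gamma}$. By Lemma \ref{few}, $O(n^{6\gamma})$ changes lower it to at most $\theta$. The cores are not affected.

\smallskip
\emph{Step 4: removing the last ends.} Combining this forest with the forest on $Y$ from Step 1 gives a linear forest $F_1$ on $V\sm T$. Now put $U=V\sm(T\cup\{a_1,b_1,\dots,a_k,b_k\})$, and let $I$ be the set of vertices of $U$ with no $F_1$-neighbor outside $U$. The set $T$ avoids $R$ and the ends of the cores avoid $R^+$, so $R\subseteq I$. Hence $(U,I)$ is a frame.

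The deficiency of $U$ is at most $4\theta$: at most $2\theta$ comes from $Z_1\cup Z_2$, and at most $2\theta$ from the paths in $Y$ that are not cores. It is even, because the $a_i$ and $b_i$ contribute exactly $2k$ to the total deficiency. While it is positive, apply Lemma \ref{join} with $r=1$ and $M=2q$, which lowers it by $2$. These applications change $O(\theta\log n)$ edges in all. So the untouched short cores always contain at least
$$n/3-4k-O(\theta q\log n)\ge n/10$$
vertices of $I$, and the lemma continues to apply.

\smallskip
\emph{Step 5: merging the cycles.} We now have a linear forest on $V\sm T$ whose ends are exactly the $a_i$ and $b_i$, each of degree $1$. Adding $P_1,\dots,P_k$ gives a partition of $V$ into cycles, each of which contains some $P_i$. For $i=1,\dots,k-1$ in turn, change the $i$th switch to state 2 if its two paths lie on different cycles. The switches are disjoint, and each change merges two cycles. After the $i$th step, $V(P_i)$ and $V(P_{i+1})$ lie on one cycle. The result is therefore a Hamilton cycle.

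The total number of changed edges is $O(t^{1-\gamma}n^\gamma+n^{6\gamma})=O(t^{1-\eps}n^\eps)$.
\end{proof}

\section{Counting}\label{counting}

Let $G$ be a $C$-expander, with $C=C(\eps)$ as in Theorem \ref{close} and $\eps\le1/2$. For $1\le t\le n$, let $N(t)$ be the number of spanning subgraphs with maximum degree at most $2$ and at most $t$ components. Put $s=\lceil Ct^{1-\eps}n^\eps\rceil$. Each of these subgraphs is determined by a Hamilton cycle and a set of at most $s$ edges, so
\begin{equation}\label{count}
N(t)\le h(G)\binom{n\Delta+s}{s}\le h(G)\left(e+\frac{en\Delta}{s}\right)^s.
\end{equation}

\begin{lemma}\label{lower}
Let $G$ be as above, and let $X$ be a doubly stochastic matrix supported on the edges of $G$, with entries at most $1/b$, where $b\ge2$. If $X(\pi)\le w$ for every permutation $\pi$, then
$$h(G)\ge w^{-1}\exp\left(-n-O_\eps\big(n(\log b/b)^{1-\eps}\log\Delta\big)\right).$$
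\end{lemma}
\begin{proof}
By Lemmas \ref{vdw} and \ref{fewcycles} and Markov's inequality, there is $t=O(n\log b/b)$ with $n/b\le t\le n$ such that the permutations with at most $t$ cycles have total weight at least $e^{-n}/2$. So at least $e^{-n}/(2w)$ of them have positive weight. The edges $v\pi(v)$ of such a permutation form a subgraph counted by $N(t)$, and each subgraph arises from at most $2^t$ permutations. Now apply \eqref{count}, noting that $s\ge t\ge n/b\ge n/\Delta$.
\end{proof}

Let $A_G$ denote the adjacency matrix of $G$. Orienting each Hamilton cycle shows that $h(G)\le\per A_G$.

\subsection{Regular graphs}

\begin{proof}[Proof of Theorem \ref{regular}]
We may assume $\eps\le1$. Take $X=A_G/d$ and $b=d$. The upper bound follows from Lemma \ref{fewcycles}. The lower bound follows from Lemma \ref{lower} with $w=d^{-n}$ and with $\eps/2$ in place of $\eps$.
\end{proof}

\subsection{Irregular graphs}

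Let $G$ be as in Theorem \ref{irregular}, and put $\sigma=d\lambda/\delta^2\le K^2\lambda/d$. By taking $C$ large we make $\sigma$ as small as we wish in terms of $K$. Since $\lambda\ge1$, we also have $d\ge C$. Define a symmetric matrix $Q=(q_{uv})$ by $q_{uv}=d/(d(u)d(v))$ when $uv$ is an edge, and $q_{uv}=0$ otherwise. Its entries are at most $K^2/d$, and its row sums $r_u$ lie in $[1/K,K]$.

\begin{lemma}\label{spectral}
The operator norm of $Q-\frac1n\mathbf 1\mathbf 1^T$ is at most $\sigma$. Moreover, given $C_0\ge2$, the graph $G$ is a $C_0$-expander if $\sigma$ is small enough in terms of $C_0$ and $K$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the diagonal matrix with entries $d(v)^{-1/2}$. The matrix $A_G$ is within $\lambda$ of a rank-one matrix, so $\Lambda A_G\Lambda$ is within $\lambda/\delta<1$ of a rank-one matrix. It has eigenvalue $1$, with unit eigenvector $\xi$ given by $\xi_v=\sqrt{d(v)/(nd)}$. Hence $\|\Lambda A_G\Lambda-\xi\xi^T\|\le\lambda/\delta$. Multiplying on both sides by $\sqrt d\,\Lambda$ proves the first statement.

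It follows that the sum of $q_{uv}$ over $X\times Y$ is within $\sigma\sqrt{|X||Y|}$ of $|X||Y|/n$. If no edge joins $X$ to $Y$, this gives $|X||Y|\le\sigma^2n^2$, which verifies the second condition in the definition of an expander. Suppose that a set $X$ violates the first. Then $Y=X\cup\Gamma(X)$ satisfies $|Y|<(C_0+1)|X|\le3n/4$. No edge joins $X$ to $V\sm Y$, so $|X|\le4\sigma^2n$. Summing over $X\times Y$ gives
$$|X|/K\le\sum_{u\in X}r_u\le\left(4(C_0+1)\sigma^2+\sigma\sqrt{C_0+1}\right)|X|,$$
which is false for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irregular}]
Put $\Pi=\prod_vd(v)^2/d$. Every permutation $\pi$ supported on the edges has $Q(\pi)=1/\Pi$, so $\per A_G=\Pi\per Q$. By Lemma \ref{spectral}, $\sum_u(r_u-1)^2\le\sigma^2n$, and therefore
\begin{equation}\label{rows}
\sum_u|r_u-1|\le\sigma n,\qquad\sum_u|1/r_u-1|\le K\sigma n.
\end{equation}
Divide each row of $Q$ by its sum and apply Lemma \ref{fewcycles} with $b=d/K^3$. Since $\prod_ur_u\le e^{\sigma n}$, we get
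$$h(G)\le\Pi\exp\left(-n+\sigma n+O_K(n\log d/d)\right).$$

For the lower bound, put $\rho_u=\max\{1,1/r_u\}$ and $w_{uv}=\rho_u\rho_vq_{uv}/(1-4K\sigma)$. We check the hypothesis of Lemma \ref{mirsky}. By symmetry we may assume $|I|\le|J|$, and there is nothing to prove unless $|I|+|J|>n$. So $|J|>n/2$, and $Z=V\sm J$ has $|Z|<|I|$. By Lemma \ref{spectral} and \eqref{rows},
$$\sum_{u\in I,\,v\in Z}\frac{q_{uv}}{r_u}\le\frac{|Z|}n\big(|I|+K\sigma n\big)+K\sigma\sqrt{|I||Z|}\le\frac{|I||Z|}n+2K\sigma|I|.$$
The corresponding sum over $I\times V$ equals $|I|$. Hence
$$\sum_{u\in I,\,v\in J}w_{uv}\ge\frac{|I||J|/n-2K\sigma|I|}{1-4K\sigma}\ge\frac{|I||J|}n\ge|I|+|J|-n.$$
So there is a doubly stochastic matrix $X$ with $x_{uv}\le w_{uv}\le2K^4/d$. By \eqref{rows}, every permutation satisfies
$$X(\pi)\le\Pi^{-1}(1-4K\sigma)^{-n}\prod_u\rho_u^2=\Pi^{-1}e^{O_K(\sigma n)}.$$
By Lemma \ref{spectral}, we may apply Lemma \ref{lower} with $\eps=1/3$ and $b=d/(2K^4)$. This gives $h(G)\ge\Pi\exp(-n-O_K(\sigma n+n/\sqrt d))$, as required.
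\end{proof}

\subsection{Fixed degree}

For $z>0$, let $Z_G(z)=\sum_Fz^{e(F)}$, where $F$ runs over the spanning subgraphs of maximum degree at most $2$. Write $\EE_z$ for expectation when $F$ has probability $z^{e(F)}/Z_G(z)$. The next lemma is an instance of the cavity method, which Salez \cite{S} justified for degree-constrained subgraphs in general. We give the direct argument.

\begin{lemma}\label{cavity}
Fix $d\ge3$, and let $G$ run through $d$-regular graphs on $n\to\infty$ vertices with $o(n)$ cycles of each fixed length. For each $z>0$, the limits
$$\phi(z)=\lim\frac1n\log Z_G(z),\qquad\alpha(z)=\lim\frac1n\EE_ze(F)$$
exist. As $z\to\infty$, we have $\alpha(z)\to1$ and $\phi(z)-\log z\to\log\beta_d$.
\end{lemma}
\begin{proof}
Fix $\ell$. For all but $o(n)$ edges $uv$, the vertices within distance $\ell$ of $uv$ induce a tree, which we root at $uv$. Condition on the edges of $F$ outside this tree. For a tree vertex $w$, consider the weighted configurations of the edges below $w$. Let $y_w$ be $z$ times the proportion, by weight, of those that leave room for one more edge at $w$. Then $y_w\in[0,z]$, and the conditional odds of $uv\in E(F)$ are $y_uy_v/z$. If the children of $w$ have values $y_1,\dots,y_{d-1}$, then
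$$y_w=z\,\frac{1+\sum_iy_i}{1+\sum_iy_i+\sum_{i<j}y_iy_j},$$
and this is nonincreasing in each $y_i$.

Put $P(y)=1+(d-1)y$, $P_2(y)=P(y)+\binom{d-1}2y^2$ and $\chi(y)=zP(y)/P_2(y)$. Then $y_u$ and $y_v$ lie in the image of $[0,z]$ under the $\ell$th iterate of $\chi$. These images are nested intervals. Their intersection $[y_-,y_+]$ satisfies $\chi(y_\pm)=y_\mp$, so $y_-\chi(y_-)=y_+\chi(y_+)$. But $y\chi(y)$ is strictly increasing: its derivative has the sign of
$$1+2(d-1)y+\Big((d-1)^2-\tbinom{d-1}2\Big)y^2.$$
So $y_-=y_+$ is the unique fixed point $y=y(z)$ of $\chi$. Letting $\ell\to\infty$ gives
$$\alpha(z)=\frac d2\cdot\frac{y^2}{z+y^2}.$$

We have $\log Z_G(z)=\int_0^z\EE_xe(F)\,dx/x$ and $\EE_xe(F)\le xdn/2$. By dominated convergence, $\phi(z)=\int_0^z\alpha(x)\,dx/x$. It follows that
$$\phi(z)=\log\Big(1+dy+\tbinom d2y^2\Big)-\frac d2\log\Big(1+\frac{y^2}z\Big).$$
Indeed, the right side tends to $0$ with $z$. Its partial derivative in $y$ vanishes because $y/z=P(y)/P_2(y)$, and its partial derivative in $z$ is $\alpha(z)/z$.

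As $z\to\infty$, we have $y\to\infty$ and $y^2/z=yP(y)/P_2(y)\to2/(d-2)$. Hence $\alpha(z)\to1$ and
$$\phi(z)-\log z\longrightarrow\log\frac{d(d-1)}{d-2}-\frac d2\log\frac d{d-2}=\log\beta_d.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
Take $C$ from Theorem \ref{close} with $\eps=1/2$. Since $h(G)z^n\le Z_G(z)$ for every $z$, Lemma \ref{cavity} gives $\limsup h(G)^{1/n}\le\beta_d$.

For the lower bound, fix a small $\eta>0$. Choose $z\ge1$ with $\alpha(z)>1-\eta$ and $\phi(z)-\log z>\log\beta_d-\eta$. Every $F$ has $e(F)\le n$. So for large $n$, Markov's inequality shows that the subgraphs with $n-e(F)\le2\eta n$ have probability at least $1/2$. Their number is thus at least $Z_G(z)/(2z^n)$.

Each such subgraph has $n-e(F)\le2\eta n$ path components. It has only $o(n)$ cycle components, because $G$ has $o(n)$ cycles of each fixed length. Therefore $N(3\eta n)\ge\beta_d^ne^{-2\eta n}$ for large $n$. By \eqref{count},
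$$\liminf\frac1n\log h(G)\ge\log\beta_d-2\eta-O_{C,d}\big(\sqrt\eta\,\log(1/\eta)\big).$$
Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{conclusion}

Theorem \ref{close} transfers other extremal quantities from $2$-factors to Hamilton cycles. For example, suppose that a $C$-expander has $o(n)$ cycles of each fixed length and that its edges have costs in $[0,1]$. Then the cheapest Hamilton cycle costs at most $o(n)$ more than the cheapest $2$-factor.

We do not know the best bound in Theorem \ref{close}. A natural guess is $O(t\log(2n/t))$. For bounded degree without any restriction on short cycles, \eqref{count} still reduces the growth rate of $h(G)$ to counting partitions into $o(n)$ paths and cycles, but we have no formula for that count. It would also be interesting to allow an unbounded ratio of degrees in Theorem \ref{irregular}.

Bipartite graphs are not $C$-expanders, so our results do not contain the bipartite counting theorem of \cite{BT}. We expect the method to extend to them if the deficiency of each side is tracked separately, but we have not proved this. Our results also do not change the bounds in \cite{BT} on even-cycle creating Hamilton paths, since the graphs used there already satisfy the stronger hypotheses.

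\end{document}
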